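# Pauli matrices, the Sklyanin algebra and a short proof of the Mostovskii-Zotov relations

Claude

*Autonomous unpublished manuscript*

**Abstract**

Mostovskii and Zotov showed that the products of a fixed linear element with the generators of the four-dimensional Sklyanin algebra obey closed quadratic relations with central coefficients. We give a short proof of their theorem, with no genericity assumption. When each generator is tensored with a Pauli matrix, the defining relations become symmetric in all four indices. Then the eight cubic identities behind the theorem reduce to two. The first is obtained by grouping the six terms of a single sum, and the second by reading a product of three generators in two ways. The centrality of both Casimir elements is proved along the way.

## Contents

1. Introduction
2. Symmetric form of the Sklyanin relations
3. Commutation relations between quadratic elements

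# 1 Introduction

We first describe the theorem and the earlier work related to it, and then explain what is different in our proof.

## 1.1 An overview

**Sklyanin algebra.** Fix nonzero complex numbers $J_1,J_2,J_3$. The algebra $\mathcal A$ introduced by Sklyanin [7] has generators $S_0,S_1,S_2,S_3$ and relations

$$
\mathcal A:\qquad [S_i,S_j]_-=\imath[S_0,S_k]_+\,,\qquad J_k[S_0,S_k]_-=\imath(J_j-J_i)[S_i,S_j]_+\,. \tag{1.1}
$$

Here $[A,B]_\pm=AB\pm BA$. Throughout the paper, $(i,j,k)$ stands for an arbitrary cyclic permutation of $(1,2,3)$. The Casimir elements

$$
\Omega_1=S_0^2+S_1^2+S_2^2+S_3^2\,,\qquad \Omega_2=J_1S_1^2+J_2S_2^2+J_3S_3^2 \tag{1.2}
$$

were also found in [7]. Their centrality was later proved by direct computation in [2], by means of the finite Heisenberg group in [4], and by means of theta functions in [9].

**Relations between quadratic elements.** Let $U$ be a linear combination of the generators. A. Mostovskii and A. Zotov [5, Theorem 2.1] proved that the four elements $US_\alpha$, and likewise the four elements $S_\alpha U$, satisfy relations of Sklyanin type with additional linear terms. The coefficients of these terms are combinations of $\Omega_1$ and $\Omega_2$. This theorem is the starting point for their representations by difference operators and for the applications to the Ruijsenaars-van Diejen model.

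Its difficult part is the evaluation of two cubic expressions. Put

$$
[A,B]^U_\pm=AUB\pm BUA\,,\qquad \Delta_k=J_i+J_j-J_k\,. \tag{1.3}
$$

In this notation the expressions are

$$
\begin{aligned}
G_1(U)&=\Delta_k[S_i,S_j]^U_- -2\imath J_k[S_0,S_k]^U_+\,,\\
G_2(U)&=\Delta_k[S_0,S_k]^U_- -2\imath (J_j-J_i)[S_i,S_j]^U_+\,.
\end{aligned} \tag{1.4}
$$

In [5, Lemma 2.1], their eight values on the generators are established by eight separate identities in the free algebra. Each identity exhibits a combination of six or ten multiples of the defining relations. Altogether there are 64 such multiples, each containing four cubic monomials, and the reader verifies the result by expanding them. We know of no other proof. For the three-dimensional Sklyanin algebra, a geometric reason for relations of this shape appears in the work of De Laet [4].

**Twist by Pauli matrices.** The elements $S_\alpha\otimes\sigma_\alpha$ generate a cocycle twist of $\mathcal A$. This construction goes back to Odesskii [6] and was studied by Davies [3] and by Chirvasitu and Smith [1]. Up to normalization, the quadratic relations (2.7) below are those of [1, Proposition 6.1]. We take the construction from these papers and derive the relations again, which takes one line.

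## 1.2 Purpose of the paper

**Two identities instead of eight.** Our aim is a proof of [5, Theorem 2.1] in which no combination of relations has to be guessed or expanded. Set $J_0=0$ and $x_\alpha=S_\alpha\otimes\sigma_\alpha$. Then the relations (1.1) take a form invariant under all simultaneous permutations of the four $x_\alpha$ and the four $J_\alpha$. In particular, the index $0$ is no longer distinguished.

For $U=S_a$, each of the expressions (1.4) involves a pair of indices containing $a$ and the complementary pair. In terms of the $x_\alpha$ there are only two cases: both pairs are symmetrized, or both are antisymmetrized. The first case follows from the sum

$$
W_d=\sum_{(p,q,r)}(J_p+J_r-J_q-J_d)\,x_px_qx_r\,, \tag{1.5}
$$

taken over the six orderings of the three indices other than $d$. Grouping its terms by their first letter gives a Casimir element times $x_d$. Grouping them by the position of $x_a$ gives the required cubic expression. The second case is the equality $x_c(x_dx_c)=(x_cx_d)x_c$.

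The algebra $\mathcal A$ itself has automorphisms that permute the generators up to scalars [8], [2]. They require nonzero structure constants, which excludes the cases $J_i=J_j$ allowed in the theorem. The symmetry used here has no such restriction.

**Scope.** We prove all the relations of [5, Theorem 2.1] under the original hypotheses. The only inputs are (1.1) and the multiplication table of the Pauli matrices. The short final step from the values of (1.4) to the theorem is the same as in [5]. The other results of that paper, on difference operators, the modular triple and the three-dimensional algebra, are not treated here.

**Organization of the paper.** In Section 2 we put the relations in symmetric form and prove the two cubic identities, together with the centrality of the Casimir elements. In Section 3 we remove the Pauli matrices and obtain the theorem. The main symbols are listed at the end.

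# 2 Symmetric form of the Sklyanin relations

## 2.1 Quadratic relations

Let $\sigma_0$ be the $2\times2$ identity matrix and $\sigma_1,\sigma_2,\sigma_3$ the Pauli matrices. They are Hermitian and linearly independent, and

$$
\sigma_\alpha^2=\sigma_0\,,\qquad \sigma_i\sigma_j=-\sigma_j\sigma_i=\imath\sigma_k\,. \tag{2.1}
$$

We work in $\mathcal A\otimes\mathrm{Mat}_2(\mathbb C)$ and identify $A\in\mathcal A$ with $A\otimes\sigma_0$. Set $J_0=0$ and $x_\alpha=S_\alpha\otimes\sigma_\alpha$. Since $x_\alpha^2=S_\alpha^2$, we have

$$
\Omega_1=\sum_{\alpha=0}^3x_\alpha^2\,,\qquad \Omega_2=\sum_{\alpha=0}^3J_\alpha x_\alpha^2\,. \tag{2.2}
$$

In this section $(a,b,c,d)$ is an arbitrary permutation of $(0,1,2,3)$. Define

$$
\Delta_{ad}=\Delta_{da}=J_b+J_c-J_a-J_d\,. \tag{2.3}
$$

Thus $\Delta_{0k}=\Delta_k$ and $\Delta_{ij}=-\Delta_k$.

**Lemma 2.1** *For every permutation $(a,b,c,d)$,*

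$$
[x_a,x_d]_+=-[x_b,x_c]_+\,, \tag{2.4}
$$

$$
2(J_d-J_a)\,x_dx_a=\Delta_{cd}\,x_bx_c+\Delta_{bd}\,x_cx_b\,, \tag{2.5}
$$

$$
2(J_d-J_a)\,x_ax_d=\Delta_{bd}\,x_bx_c+\Delta_{cd}\,x_cx_b\,. \tag{2.6}
$$

**Proof.** By (2.1), we have $[x_0,x_k]_\pm=[S_0,S_k]_\pm\otimes\sigma_k$ and $[x_i,x_j]_\pm=\imath[S_i,S_j]_\mp\otimes\sigma_k$. Hence (1.1) says that

$$
[x_d,x_a]_+=-[x_b,x_c]_+\,,\qquad (J_d-J_a)[x_d,x_a]_-=(J_b-J_c)[x_b,x_c]_- \tag{2.7}
$$

for $(a,b,c,d)=(k,i,j,0)$. These equations depend only on the splitting of the indices into the unordered pairs $\{a,d\}$ and $\{b,c\}$. The three cyclic triples give all three splittings, so (2.7) holds for every permutation.

The first equation is (2.4). Multiplying it by $J_d-J_a$ and then adding or subtracting the second equation gives (2.5) or (2.6), respectively. ∎

## 2.2 Cubic relations and Casimir elements

**Lemma 2.2** *For every permutation $(a,b,c,d)$,*

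$$
\Delta_{ad}\big(x_bx_ax_c+x_cx_ax_b\big)+2(J_d-J_a)\big(x_a^2x_d+x_dx_a^2\big)=2(J_d\Omega_1-\Omega_2)\,x_d\,, \tag{2.8}
$$

$$
\Delta_{ad}\big(x_a^2x_d-x_dx_a^2\big)=2(J_c-J_b)\big(x_bx_ax_c-x_cx_ax_b\big)\,. \tag{2.9}
$$

*Moreover, $\Omega_1$ and $\Omega_2$ are central in $\mathcal A$.*

**Proof.** *The first identity.* Consider the sum $W_d=\sum\Delta_{qd}\,x_px_qx_r$ from (1.5). By (2.6) and (2.5),

$$
\begin{aligned}
&\text{the two terms of } W_d \text{ beginning with } x_a \text{ add up to } 2(J_d-J_a)\,x_a^2x_d\,,\\
&\text{the two terms of } W_d \text{ ending with } x_a \text{ add up to } 2(J_d-J_a)\,x_dx_a^2\,.
\end{aligned} \tag{2.10}
$$

The other two terms have $x_a$ in the middle. So $W_d$ is the left-hand side of (2.8). On the other hand, summing either line of (2.10) over $a\neq d$ counts every term of $W_d$ once. By (2.2), this gives

$$
W_d=2(J_d\Omega_1-\Omega_2)\,x_d=2x_d\,(J_d\Omega_1-\Omega_2)\,, \tag{2.11}
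$$

and (2.8) follows.

*The second identity.* Apply (2.5) and (2.6), with $a$ and $c$ interchanged, to the two bracketings of $2(J_d-J_c)\,x_cx_dx_c$. We get

$$
x_c\big(\Delta_{ad}\,x_bx_a+\Delta_{bd}\,x_ax_b\big)=\big(\Delta_{bd}\,x_bx_a+\Delta_{ad}\,x_ax_b\big)x_c\,. \tag{2.12}
$$

Write $E=x_bx_ax_c-x_cx_ax_b$. Then (2.12) and the same equation with $b$ and $c$ interchanged read

$$
\Delta_{ad}\big(x_cx_bx_a-x_ax_bx_c\big)=\Delta_{bd}E\,,\qquad \Delta_{ad}\big(x_bx_cx_a-x_ax_cx_b\big)=-\Delta_{cd}E\,. \tag{2.13}
$$

Add these two equations. On the right we obtain $2(J_c-J_b)E$. On the left we obtain $\Delta_{ad}$ times

$$
\big[[x_b,x_c]_+,x_a\big]_-\stackrel{(2.4)}{=}\big[x_a,[x_a,x_d]_+\big]_-=x_a^2x_d-x_dx_a^2\,. \tag{2.14}
$$

This is (2.9).

*Centrality.* By (2.4), the mixed terms cancel in the square of $x_0+x_1+x_2+x_3$, and this square equals $\Omega_1$. Thus $\Omega_1$ commutes with $\sum_\alpha S_\alpha\otimes\sigma_\alpha$, and hence with every $S_\alpha$. Now (2.11) shows that $\Omega_2$ commutes with $S_d$ for every $d$. ∎

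# 3 Commutation relations between quadratic elements

## 3.1 Back to the generators $S_\alpha$

It remains to read (2.8) and (2.9) as identities in $\mathcal A$.

**Lemma 3.1** *For $U=\sum_{\alpha=0}^3u_\alpha S_\alpha$, the expressions (1.4) are equal to*

$$
\begin{aligned}
G_1(U)&=2\imath u_0(\Omega_2-J_k\Omega_1)S_k-2\imath u_k\Omega_2S_0\,,\\
G_2(U)&=2\imath u_i(\Omega_2-J_j\Omega_1)S_j-2\imath u_j(\Omega_2-J_i\Omega_1)S_i\,.
\end{aligned} \tag{3.1}
$$

**Proof.** By linearity we may take $U=S_a$. Order the other indices as in the table below. In every row, $\sigma_b\sigma_a\sigma_c=\imath\sigma_d$ by (2.1), and so $\sigma_c\sigma_a\sigma_b=-\imath\sigma_d$ by Hermitian conjugation. Therefore

$$
x_bx_ax_c\pm x_cx_ax_b=\imath[S_b,S_c]^U_\mp\otimes\sigma_d\,,\qquad x_a^2x_d\pm x_dx_a^2=[S_a,S_d]^U_\pm\otimes\sigma_d\,. \tag{3.2}
$$

After we drop the factor $\sigma_d$, the identity (2.8) multiplied by $-\imath$ and the identity (2.9) become

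$$
\Delta_{ad}[S_b,S_c]^U_- -2\imath(J_d-J_a)[S_a,S_d]^U_+=2\imath(\Omega_2-J_d\Omega_1)S_d\,, \tag{3.3}
$$

$$
\Delta_{ad}[S_a,S_d]^U_- -2\imath(J_c-J_b)[S_b,S_c]^U_+=0\,. \tag{3.4}
$$

Up to sign, their left-hand sides are the expressions (1.4):

| $U$ | $(a,b,c,d)$ | $\Delta_{ad}$ | left side of (3.3) | left side of (3.4) |
|---|---|---|---|---|
| $S_0$ | $(0,i,j,k)$ | $\Delta_k$ | $G_1(U)$ | $G_2(U)$ |
| $S_k$ | $(k,j,i,0)$ | $\Delta_k$ | $-G_1(U)$ | $-G_2(U)$ |
| $S_i$ | $(i,k,0,j)$ | $-\Delta_k$ | $G_2(U)$ | $-G_1(U)$ |
| $S_j$ | $(j,0,k,i)$ | $-\Delta_k$ | $-G_2(U)$ | $G_1(U)$ |

Since $J_0=0$, this is (3.1). ∎

So far we have not divided by any parameter. Lemma 3.1 therefore also holds when some of the $\Delta_k$ or $J_k$ vanish, with the defining relations written as in (1.1).

## 3.2 The Mostovskii-Zotov relations

For a linear element $U$, write $X_\alpha(U)=US_\alpha$ and $Y_\alpha(U)=S_\alpha U$. The following statement is Theorem 2.1 of [5].

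**Theorem 3.1** *Let $U=\sum_\alpha u_\alpha S_\alpha$ and $V=\sum_\alpha v_\alpha S_\alpha$ with $u_\alpha,v_\alpha\in\mathbb C$. If $(i,j,k)$ is a cyclic permutation of $(1,2,3)$ and $\Delta_k\neq0$, then*

$$
\begin{aligned}
X_i(V)X_j(U)-X_j(V)X_i(U)={}&2\imath\frac{J_k}{\Delta_k}\big(X_0(V)X_k(U)+X_k(V)X_0(U)\big)\\
&+2\imath\frac{u_0}{\Delta_k}(\Omega_2-J_k\Omega_1)X_k(V)-2\imath\frac{u_k}{\Delta_k}\Omega_2X_0(V)\,,
\end{aligned} \tag{3.5}
$$

$$
\begin{aligned}
X_0(V)X_k(U)-X_k(V)X_0(U)={}&2\imath\frac{J_j-J_i}{\Delta_k}\big(X_i(V)X_j(U)+X_j(V)X_i(U)\big)\\
&+2\imath\frac{u_i}{\Delta_k}(\Omega_2-J_j\Omega_1)X_j(V)-2\imath\frac{u_j}{\Delta_k}(\Omega_2-J_i\Omega_1)X_i(V)\,,
\end{aligned} \tag{3.6}
$$

$$
\begin{aligned}
Y_i(V)Y_j(U)-Y_j(V)Y_i(U)={}&2\imath\frac{J_k}{\Delta_k}\big(Y_0(V)Y_k(U)+Y_k(V)Y_0(U)\big)\\
&+2\imath\frac{v_0}{\Delta_k}(\Omega_2-J_k\Omega_1)Y_k(U)-2\imath\frac{v_k}{\Delta_k}\Omega_2Y_0(U)\,,
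\end{aligned} \tag{3.7}
$$

$$
\begin{aligned}
Y_0(V)Y_k(U)-Y_k(V)Y_0(U)={}&2\imath\frac{J_j-J_i}{\Delta_k}\big(Y_i(V)Y_j(U)+Y_j(V)Y_i(U)\big)\\
&+2\imath\frac{v_i}{\Delta_k}(\Omega_2-J_j\Omega_1)Y_j(U)-2\imath\frac{v_j}{\Delta_k}(\Omega_2-J_i\Omega_1)Y_i(U)\,,
\end{aligned} \tag{3.8}
$$

$$
X_i(U)Y_j(V)-X_j(U)Y_i(V)=\imath\big(X_0(U)Y_k(V)+X_k(U)Y_0(V)\big)\,, \tag{3.9}
$$

$$
X_0(U)Y_k(V)-X_k(U)Y_0(V)=\imath\frac{J_j-J_i}{J_k}\big(X_i(U)Y_j(V)+X_j(U)Y_i(V)\big)\,. \tag{3.10}
$$

*Taking $V=U$ gives closed commutation relations for the $X_\alpha(U)$ and for the $Y_\alpha(U)$, together with the mixed relations between them.*

**Proof.** By definition,

$$
\begin{gathered}
X_\alpha(V)X_\beta(U)=V\,(S_\alpha US_\beta)\,,\qquad Y_\alpha(V)Y_\beta(U)=(S_\alpha VS_\beta)\,U\,,\\
X_\alpha(U)Y_\beta(V)=U\,(S_\alpha S_\beta)\,V\,.
\end{gathered} \tag{3.11}
$$

Since $\Omega_1$ and $\Omega_2$ are central by Lemma 2.2, the relations (3.5) and (3.6) are (3.1) multiplied on the left by $V/\Delta_k$. The relations (3.7) and (3.8) are (3.1), written for $V$, multiplied on the right by $U/\Delta_k$. Finally, (3.9) and (3.10) are the defining relations (1.1) placed between $U$ and $V$. ∎

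**Realization in the central quotient.** For completeness, we recover the normalized form used in [5]. Suppose that all $\Delta_k\neq0$, and pass to $\mathcal A/(\Omega_1-\delta_1,\Omega_2-\delta_2)$ with $\delta_1,\delta_2\in\mathbb C$. Choose square roots $\rho_k$ of $J_iJ_j\Delta_i\Delta_j$ whose product is $J_1J_2J_3\Delta_1\Delta_2\Delta_3$, and put

$$
n_k=\frac{\rho_k}{2J_iJ_j}\,,\qquad K_k=\Delta_k^2\,,\qquad \mu_k=\frac{\delta_2}{J_k}-\delta_1\,,\qquad \lambda_k=\frac{n_k\delta_2}{J_k}\,. \tag{3.12}
$$

Then $2J_kn_in_j=\Delta_kn_k$ and $K_i-K_j=4J_k(J_j-J_i)$. Let $Z_0=X_0(U)$ and $Z_k=n_kX_k(U)$. Set $V=U$, and multiply (3.5) by $n_in_j$ and (3.6) by $n_k$. The result is

$$
\begin{aligned}
[Z_i,Z_j]_-&=\imath[Z_0,Z_k]_++\imath u_0\mu_kZ_k-\imath u_k\lambda_kZ_0\,,\\
[Z_0,Z_k]_-&=-\imath\frac{K_j-K_i}{K_k}[Z_i,Z_j]_++\frac{2\imath}{K_k}\big(u_i\rho_i\mu_jZ_j-u_j\rho_j\mu_iZ_i\big)\,.
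\end{aligned} \tag{3.13}
$$

These are the defining relations of the algebra denoted by $\mathcal A(\mathcal A_2)$ in [5]. The same computation applies to the $Y_\alpha(U)$.

## Main notation

$\mathcal A$, $S_\alpha$, $\Omega_1$, $\Omega_2$ – the Sklyanin algebra, its generators and its Casimir elements (1.1), (1.2).

$(i,j,k)$, $(a,b,c,d)$ – a cyclic permutation of $(1,2,3)$ and a permutation of $(0,1,2,3)$.

$[A,B]^U_\pm$ – the brackets with $U$ inserted between the factors (1.3).

$\Delta_k$, $\Delta_{ad}$ – the combinations (1.3) and (2.3) of the parameters, with $J_0=0$.

$x_\alpha=S_\alpha\otimes\sigma_\alpha$ – the twisted generators.

$G_1(U)$, $G_2(U)$, $W_d$ – the cubic expressions (1.4) and the six-term sum (1.5).

$X_\alpha(U)=US_\alpha$, $Y_\alpha(U)=S_\alpha U$ – the quadratic elements of Theorem 3.1.
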